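\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A converse to Morse inequalities with boundary]{A Converse to the Holomorphic Morse Inequalities on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Line bundles, Morse inequalities, Pseudoconcave manifolds, Positive currents, Hole filling. \emph{MSC:} 32L10, 32F10, 32W20}

\begin{abstract}
On a compact complex manifold with concave boundary, Berman's Morse inequality bounds the growth of the sections of a line bundle by a curvature integral with a boundary term. We determine the best bound that can be obtained by varying the metric. It is the largest mass for which every volume form is dominated by the Monge--Amp\`ere density of a positive current in the Chern class. For a big class on a compact K\"ahler manifold with a sufficiently small hole, this number is the volume, as in Demailly's converse theorem. In general it is not. We give a projective manifold such that, whatever ball is removed, the inequality misses the volume of some ample line bundles by an arbitrarily large factor, for all metrics.
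\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq2$ with non-empty smooth boundary. Denote its interior by $X^\circ$, and fix a defining function $\rho$, negative on $X^\circ$. We call $X$ \emph{concave} if the Levi form, the restriction of $dd^c\rho$ to $T^{1,0}\partial X$, has a negative eigenvalue at every boundary point. This is condition $Z(0)$, and it holds in particular when $X$ is strongly pseudoconcave. For a real $(1,1)$-form $\theta$ on $X$ put
\begin{equation}\label{I}
I(\theta)=\int_X\theta_+^n+n\int_0^\infty dt\int_{\partial X}d^c\rho\wedge(\theta+t\,dd^c\rho)_+^{n-1}.
\end{equation}
The subscript $+$ means that the integrand is replaced by zero wherever the form fails to be positive definite. Positivity is tested on $T^{1,0}X$ in the first term and on $T^{1,0}\partial X$ in the second. Concavity makes the integral over $t$ finite.

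Berman \cite{B} extended Demailly's holomorphic Morse inequalities \cite{D1} to manifolds with boundary. In degree zero his theorem says that, if $X$ is concave and $\theta$ is the Chern form of a hermitian holomorphic line bundle $L$, then
\[
\Vol(X,L):=\limsup_{k\to\infty}\frac{n!}{k^n}\,h^0(X,L^k)\leq I(\theta).
\]
The left hand side does not involve the metric. The full content of the inequality is therefore $\Vol(X,L)\leq M_X(L):=M_X(\theta)$, where, for any smooth closed real $(1,1)$-form $\alpha$, we set
\[
M_X(\alpha)=\inf_{f\in C^\infty(X)}I(\alpha+dd^cf).
\]

When there is no boundary, Demailly \cite{D3,D4} proved that the corresponding infimum is the volume for line bundles on projective manifolds. He regarded this as a converse to the Andreotti--Grauert theorem. The same formula is now known for all real classes on compact K\"ahler manifolds, by work of Ko{\l}odziej--Tosatti \cite{KT} and Tosatti \cite{T}; see also \cite[Corollary 0.5]{LMMQ}.

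With a boundary, Berman gave examples where equality holds, and showed that his bound agrees with hole filling in certain cases. Later work \cite{LMW,HMZ} has given new proofs and applications of the inequalities. To our knowledge, neither the value of $M_X$ nor the validity of a converse has been determined. Both questions are answered here.

Let $\PSH(X,\alpha)$ be the set of $\alpha$-plurisubharmonic functions on $X^\circ$ that are bounded above and not identically $-\infty$. For such a function $u$, write $\MA(u)=(\alpha+dd^cu)^n_{\rm ac}$ for the top power of the absolutely continuous part of the current. Our main theorem requires neither a K\"ahler metric, nor a filling, nor integrality of the class.

\begin{thm}\label{main}
Suppose that $X$ is concave, and let $c>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $M_X(\alpha)\geq c$.
\item[(ii)] For every smooth positive volume form $\nu$ on $X$ of total mass $c$, there is $u\in\PSH(X,\alpha)$ with $\MA(u)\geq\nu$ almost everywhere.
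\end{enumerate}
\end{thm}

Thus the optimal Morse bound is the constant in a Calabi--Yau type problem on $X$. It measures the supply of positive currents, rather than that of sections. Some of its properties are far from evident in \eqref{I}. For instance, $M_X^{1/n}$ is concave on the cone of classes containing a positive current (Corollary \ref{properties}).

Next we compare $M_X$ with the volume of a filling. Let $Y$ be a compact K\"ahler manifold, and let $\vol(\alpha)$ be Boucksom's volume of the class of $\alpha$ on $Y$ \cite{Bo}. Given a coordinate chart centered at $x\in Y$, put $X_r=Y\setminus B_r$, where $B_r$ is the open ball of radius $r$. This is a strongly pseudoconcave manifold. By Hartogs' theorem and \cite{Bo}, we have $\Vol(X_r,L)=\vol(c_1(L))$ for every line bundle $L$ on $Y$. The \emph{ample locus} of a big class is the set of points near which some K\"ahler current in the class, with analytic singularities, is smooth.

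\begin{thm}\label{sharp}
\begin{enumerate}
\item[(a)] If $\alpha$ is big and $x$ lies in its ample locus, then $M_{X_r}(\alpha)=\vol(\alpha)$ for all sufficiently small $r$.
\item[(b)] If $Y$ is a smooth Mori dream space and $x$ is a general point, then there is $r_0>0$ such that $M_{X_r}(L)=\Vol(X_r,L)$ for all $r<r_0$ and all line bundles $L$ on $Y$.
\end{enumerate}
\end{thm}

In general the size of the hole cannot be chosen independently of the line bundle, and Demailly's converse theorem fails on manifolds with boundary.

\begin{thm}\label{gap}
For every $n\geq2$ there are a projective manifold $Y$ of dimension $n$ and a line bundle $L$ on $Y$ with the following properties. Let $X$ be the complement of an arbitrary coordinate ball in $Y$. Then
\[
H^0(X,L^k)=0\quad\text{for all }k\geq1,\qquad\text{but}\qquad M_X(L)>0.
\]
Moreover, if $A$ is ample on $Y$, then the ample line bundles $L_m=L^m\otimes A$ satisfy
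\[
\lim_{m\to\infty}\frac{M_X(L_m)}{\Vol(X,L_m)}=\infty.
\]
\end{thm}

The proof of Theorem \ref{main} rests on an alternative for a decreasing sequence of solutions of Dirichlet problems. Either the sequence converges to the required current, or it produces a metric with small Morse integral and no boundary term.

\begin{rem}
For compact manifolds without boundary, currents with a prescribed lower bound on $\MA(u)$ are obtained in \cite[Proposition 2.3]{T} by a Hahn--Banach argument going back to Lamari \cite{La}. They are used in \cite[Proposition 5.3]{LMMQ} to compare Morse integrals with the volume. These are the closest precedents for Theorem \ref{main}. The description of the Monge--Amp\`ere operator as an infimum of Laplacians, which we use instead, is due to Gaveau \cite{Ga}; compare \cite{EGZ}. The manifold in Theorem \ref{gap} is the higher dimensional form of Mumford's ruled surface \cite[Chapter I]{Ha}.
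\end{rem}

\begin{rem}
Our results concern the weak inequality in degree zero. The principal open problem in the subject is the transcendental strong Morse inequality on compact non-K\"ahler manifolds \cite[Conjecture 10.1]{BDPP}. We have not been able to settle it.
\end{rem}

\begin{notation}
We write $dd^c=\frac{i}{2\pi}\partial\overline\partial$ and fix a hermitian metric $\omega$ on $X$. A real $(1,1)$-form $\theta$ is identified with a hermitian endomorphism, so that $\theta^n=(\det\theta)\,\omega^n$. The map $\theta\mapsto\theta^n_+$ is continuous and increasing.
\end{notation}

Theorem \ref{main} is proved in the first part of the paper. The second part treats hole filling and contains the proofs of Theorems \ref{sharp} and \ref{gap}.

\part{The optimal weak Morse inequality}

\section{Setup and a sketch of the proof}

Concavity will be used in the following form. Given a smooth real $(1,1)$-form $\theta$, compactness of $\partial X$ provides $\delta_0>0$ and $t_0>0$ such that $d\rho\neq0$ on the collar $\{\rho\geq-\delta_0\}$ and
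\begin{equation}\label{concave}
\theta+t\,dd^c\rho\ \text{ has a negative eigenvalue on }\ker\partial\rho
\end{equation}
at all points of the collar, for all $t\geq t_0$.

Let $\mathcal H$ be the bundle of positive hermitian endomorphisms of $T^{1,0}X$ with determinant one. For a hermitian endomorphism $\theta$ and a number $g>0$, the inequality between the arithmetic and geometric means gives
\begin{equation}\label{amgm}
\theta>0\ \text{ and }\ \det\theta\geq g^n\quad\Longleftrightarrow\quad\tr(h\theta)\geq ng\ \text{ for all }h\in\mathcal H.
\end{equation}
There is a version of this for currents.

\begin{lem}\label{linear}
Let $g$ be a smooth positive function, and let $T$ be a real $(1,1)$-current on $X^\circ$. Suppose that $\tr(hT)\geq ng$ in the sense of distributions, for every smooth section $h$ of $\mathcal H$ over $X$. Then $T\geq0$, and $T^n_{\rm ac}\geq g^n\omega^n$ almost everywhere.
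\end{lem}

\begin{proof}
Every smooth positive endomorphism is a positive multiple of a section of $\mathcal H$. Hence $T\geq0$, and $T$ has measure coefficients. Taking absolutely continuous parts gives $\tr(hT_{\rm ac})\geq ng$ almost everywhere, simultaneously for a countable dense set of sections $h$. Now apply \eqref{amgm}.
\end{proof}

\subsection{A sketch of the proof}
The boundary term in \eqref{I} is the limit of bulk terms created by weights that rise steeply to $+\infty$ at $\partial X$. Such a weight touches any $u\in\PSH(X,\alpha)$ from above at an interior point, after addition of a constant. Comparing the two Monge--Amp\`ere densities at that point shows that (ii) implies (i).

For the converse, we impose more and more of the linear inequalities in \eqref{amgm} and solve the resulting Dirichlet problems. If the solutions have a limit, it satisfies all the inequalities. Otherwise they tend to $-\infty$ in the interior, while they vanish on the boundary. They then cross a multiple of $\rho$, shifted by a constant, inside the collar. The minimum of the two functions has Morse integral less than $\int_X\nu$, which contradicts (i).

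\section{From currents to Morse integrals}

\subsection{The boundary integral as a limit}
Fix a smooth convex function $\chi$ on $(-\infty,0)$ that vanishes on $(-\infty,-1]$ and tends to $+\infty$ at $0$. Put $\chi_\delta(s)=\delta\chi(s/\delta)$.

\begin{lem}\label{wall}
Let $\theta$ be a smooth real $(1,1)$-form on $X$, and put $\theta_\delta=\theta+dd^c\chi_\delta(\rho)$. For small $\delta>0$, the form $(\theta_\delta)^n_+$ has compact support in $X^\circ$, and
\[
\limsup_{\delta\to0}\int_{X^\circ}(\theta_\delta)^n_+\leq I(\theta).
\]
\end{lem}

\begin{proof}
Take $\delta<\delta_0$. We have $\theta_\delta=\theta$ on $\{\rho\leq-\delta\}$. On the rest of $X^\circ$, write $t=\chi'_\delta(\rho)$, so that
\[
\theta_\delta=\theta+t\,dd^c\rho+\chi''_\delta(\rho)\,d\rho\wedge d^c\rho.
\]
At a point where $\theta_\delta>0$, the form $\theta+t\,dd^c\rho$ is positive on $\ker\partial\rho$. Thus $t<t_0$ there, by \eqref{concave}. Since $\chi'_\delta(s)\to\infty$ as $s\to0$, the assertion about the support follows.

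Expanding the top power gives, on $\{\rho>-\delta\}$,
\[
(\theta_\delta)^n_+\leq C\omega^n+n\chi''_\delta(\rho)\,d\rho\wedge d^c\rho\wedge(\theta+t\,dd^c\rho)^{n-1}_+ .
\]
Here positivity in the last factor refers to $\ker\partial\rho$, and $C$ is independent of $\delta$. The function
\[
G(s,t)=\int_{\rho=s}d^c\rho\wedge(\theta+t\,dd^c\rho)^{n-1}_+
\]
is continuous on $[-\delta_0,0]\times[0,\infty)$ and vanishes for $t\geq t_0$. The contribution of $\{\rho>-\delta\}$ is therefore at most
\[
O(\delta)+n\int_{-\delta}^0G\big(s,\chi'_\delta(s)\big)\chi''_\delta(s)\,ds=n\int_0^{t_0}G(0,t)\,dt+o(1).
\]
The integral on the right is the boundary term in \eqref{I}.
\end{proof}

\subsection{Proof that (ii) implies (i)}
Let $f\in C^\infty(X)$, put $\theta=\alpha+dd^cf$, and fix a small $\delta$. Choose any smooth volume form $\nu'$ on $X$ with $\nu'>(\theta_\delta)^n_+$ everywhere, and let $m$ be its mass. By (ii), there is $u\in\PSH(X,\alpha)$ with $\MA(u)\geq\nu:=(c/m)\nu'$.

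The function $v=u-f-\chi_\delta(\rho)$ is upper semicontinuous and tends to $-\infty$ at $\partial X$. It therefore attains a finite maximum at some $x_0\in X^\circ$. We claim that
\begin{equation}\label{touch}
\theta_\delta(x_0)>0,\qquad\theta^n_\delta(x_0)\geq\nu(x_0).
\end{equation}

Work in holomorphic coordinates near $x_0$, and compute traces and determinants with the Euclidean metric $\omega_0$. Write $\nu=g^n\omega_0^n$. Let $a$ be a constant positive hermitian matrix of determinant one. The singular part of $\alpha+dd^cu=\theta_\delta+dd^cv$ is positive, so \eqref{amgm} gives
\[
\tr(a\,dd^cv)\geq ng-\tr(a\theta_\delta)
\]
in the sense of distributions. Suppose that the continuous function on the right were positive at $x_0$. Then the averages of $v$ over small spheres about $x_0$, for the flat metric determined by $a$, would exceed $v(x_0)$. This is impossible at a maximum. Hence $\tr(a\theta_\delta)\geq ng$ at $x_0$ for all $a$, which is \eqref{touch}.

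It follows that $\nu'(x_0)>(c/m)\nu'(x_0)$, that is, $m>c$. The infimum of $m$ over the admissible forms $\nu'$ is $\int(\theta_\delta)^n_+$. Letting $\delta\to0$ and using Lemma \ref{wall}, we obtain $I(\theta)\geq c$. \qed

\section{From Morse integrals to currents}

In this section $\nu=g^n\omega^n$ is a fixed smooth positive volume form on $X$. The numbers $\delta_0$ and $t_0$ are those of \eqref{concave} for $\theta=\alpha$.

\subsection{The Dirichlet problems}
Choose a sequence $h_1={\rm Id},h_2,h_3,\dots$ which is dense, in the $C^\infty$ topology, among the smooth sections of $\mathcal H$ over $X$. Define
\[
F_j(\theta)=\min_{i\leq j}\tr(h_i\theta).
\]

\begin{lem}\label{dirichlet}
For each $j$ there is $u_j\in C^2(X^\circ)\cap C^0(X)$ such that
\[
F_j(\alpha+dd^cu_j)=ng\ \text{ in }X^\circ,\qquad u_j=0\ \text{ on }\partial X.
\]
The sequence $(u_j)$ is decreasing, and $(\alpha+dd^cu_j)^n_+\leq\nu$.
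\end{lem}

\begin{proof}
The equation is a Bellman equation for finitely many uniformly elliptic linear operators with smooth coefficients and no term of order zero. On Euclidean balls, the Evans--Krylov theorem gives a unique solution for continuous boundary data, with interior $C^{2,\gamma}$ estimates; see \cite[Sections 17.4--17.5, Theorem 17.18]{GT}. The difference of a subsolution and a supersolution is a subsolution of a linear elliptic equation, so the strong maximum principle applies to it.

Perron's method thus solves the problem on $X$, once we have a global subsolution, a global supersolution and boundary barriers. Since $X$ is connected with non-empty boundary, it carries a smooth function $w$ without critical points. For large $N$ we have $\tr(h_i\,dd^ce^{Nw})>0$ on $X$ for all $i\leq j$. Large multiples of $\pm e^{Nw}$, shifted by constants, are the required sub- and supersolution. In the same way, large multiples of $\pm(e^{N\rho}-1)$ are barriers on the collar.

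Since $F_j\geq F_{j+1}$, the function $u_{j+1}$ is a subsolution of the $j$-th equation. Hence $u_{j+1}\leq u_j$. Finally, at each point we have $\tr\big(h_i(\alpha+dd^cu_j)\big)=ng$ for some $i$. If $\alpha+dd^cu_j$ is positive at that point, its determinant is therefore at most $g^n$.
\end{proof}

\subsection{Removing the boundary term}

\begin{lem}\label{glue}
Suppose that $u\in C^2(X^\circ)\cap C^0(X)$ satisfies $(\alpha+dd^cu)^n_+\leq\nu$, and that
\[
u=0\ \text{ on }\partial X,\qquad u<-t_0\delta_0-2\ \text{ on }\{\rho=-\delta_0\}.
\]
Then $M_X(\alpha)<\int_X\nu$.
\end{lem}

\begin{proof}
On the collar put $b=t_0\rho-a$. We choose $a\in(1,2)$ so that $\{u=b\}$ has measure zero, which excludes only countably many values. Then $b<u$ near $\partial X$, while $u<b$ near $\{\rho=-\delta_0\}$.

Let $m_\eta(s,s')$ be a regularized minimum. This is a smooth concave function, equal to $\min(s,s')$ when $|s-s'|\geq\eta$, whose two partial derivatives are non-negative with sum one. Define $f_\eta=m_\eta(u,b)$ on the collar and $f_\eta=u$ elsewhere. For small $\eta$ this is a $C^2$ function on $X$, equal to $b$ near $\partial X$. By \eqref{concave}, the boundary term of $I(\alpha+dd^cf_\eta)$ vanishes.

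For the bulk term there are three regions.
\begin{itemize}
\item On $\{b<u-\eta\}$ the integrand vanishes, again by \eqref{concave}.
\item Outside the collar, and on $\{u<b-\eta\}$, it is at most $\nu$.
\item On $\{|u-b|\leq\eta\}$, concavity of $m_\eta$ gives
\[
\alpha+dd^cf_\eta\leq\lambda(\alpha+dd^cu)+(1-\lambda)(\alpha+dd^cb)
\]
with $0\leq\lambda\leq1$. For small $\eta$ this region lies in a fixed compact subset of $X^\circ$, so the integrand is uniformly bounded on it. Its measure tends to zero with $\eta$.
\end{itemize}
Since $\{b<u\}$ is a non-empty open set, we conclude that
\[
\limsup_{\eta\to0}I(\alpha+dd^cf_\eta)\leq\int_X\nu-\int_{\{b<u\}}\nu<\int_X\nu.
\]
It remains to fix a small $\eta$ and approximate $f_\eta$ in $C^2$ by smooth functions equal to $b$ near $\partial X$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Assume (i), let $\int_X\nu=c$, and consider the functions $u_j$ of Lemma \ref{dirichlet}. Since $h_1={\rm Id}$, they satisfy $\tr(dd^cu_j)\geq-C$ with $C$ independent of $j$. A decreasing sequence with this property on the connected manifold $X^\circ$ either converges in $L^1_{\rm loc}$ or tends to $-\infty$ uniformly on compact sets.

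In the second case, Lemma \ref{glue} applies to $u_j$ for large $j$ and gives $M_X(\alpha)<c$, contrary to (i). So $u_j$ converges in $L^1_{\rm loc}$ to a function $u\leq u_1$. For each $i$, the inequality $\tr\big(h_i(\alpha+dd^cu_j)\big)\geq ng$ holds for all $j\geq i$ and passes to the limit. By density, $\tr\big(h(\alpha+dd^cu)\big)\geq ng$ for every smooth section $h$ of $\mathcal H$. Lemma \ref{linear} shows that $u$ agrees almost everywhere with an element of $\PSH(X,\alpha)$, and that $\MA(u)\geq\nu$. \qed

\begin{cor}\label{properties}
Suppose that $X$ is concave.
\begin{enumerate}
\item[(a)] If $\PSH(X,\alpha)$ is empty, then $M_X(\alpha)=0$.
\item[(b)] We have $M_X(s\alpha)=s^nM_X(\alpha)$ for $s>0$. If $\PSH(X,\alpha)$ and $\PSH(X,\beta)$ are non-empty, then
\[
M_X(\alpha+\beta)^{1/n}\geq M_X(\alpha)^{1/n}+M_X(\beta)^{1/n}.
\]
\item[(c)] If $\PSH(X,\beta)$ is non-empty, then $M_X(\alpha+\beta)\geq M_X(\alpha)$ for every $\alpha$.
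\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate from Theorem \ref{main}, and homogeneity follows by rescaling $t$ in \eqref{I}. Let $\nu$ have mass one. For (b), choose potentials $u$ and $v$ for $\alpha$ and $\beta$ with $\MA(u)\geq M_X(\alpha)\nu$ and $\MA(v)\geq M_X(\beta)\nu$. Minkowski's inequality for determinants, applied to $u+v$, verifies (ii) for $\alpha+\beta$. Part (c) follows from (a) and (b).
\end{proof}

\part{Hole filling, sharp and non-sharp examples}

\section{Domains in K\"ahler manifolds}

From now on $X$ is a concave domain in a compact connected K\"ahler manifold $Y$, and $\alpha$ is defined on all of $Y$. Theorem \ref{main} gives bounds for $M_X(\alpha)$ from both sides in terms of the filling.

\begin{prop}\label{lower}
We have $M_X(\alpha)\geq\vol(\alpha)$.
\end{prop}

\begin{proof}
Let $\nu$ be a smooth positive volume form on $X$ of mass $c<\vol(\alpha)$. Extend it to a smooth positive volume form on $Y$, still of mass less than $\vol(\alpha)$. By Fujita approximation \cite{Bo}, there is a modification $p:Y'\to Y$ such that $p^*\alpha$ is cohomologous to $\beta+[E]$, where $E$ is an effective $\mathbb R$-divisor and $\beta$ is a K\"ahler form with $\int_{Y'}\beta^n>\int_Y\nu$.

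By Yau's theorem \cite{Y}, we may choose $\beta$ in its class so that $\beta^n\geq p^*\nu$. Then $p_*(\beta+[E])$ is a positive current in the class of $\alpha$, and its potential satisfies $\MA(u)\geq\nu$. Thus (ii) holds for every $c$ with $0<c<\vol(\alpha)$.
\end{proof}

The upper bound comes from closed positive forms that avoid the hole.

\begin{prop}\label{upper}
Let $p:Y'\to Y$ be a modification, and let $\beta$ be a smooth closed semi-positive form on $Y'$, supported in $p^{-1}(X^\circ)$, with $V=\int_{Y'}\beta^n>0$. If $M_X(\alpha)>0$, then
\[
M_X(\alpha)^{1/n}\,V^{(n-1)/n}\leq\int_{Y'}p^*\alpha\wedge\beta^{n-1}.
\]
\end{prop}

\begin{proof}
Put $c=M_X(\alpha)$. Given $\nu$ of mass $c$, take $u$ as in (ii). The form $\beta^{n-1}$ is closed and has compact support in $p^{-1}(X^\circ)$. Stokes' theorem and the inequality of means therefore give
\[
\int p^*\alpha\wedge\beta^{n-1}=\int p^*(\alpha+dd^cu)\wedge\beta^{n-1}\geq\int(p^*\nu)^{1/n}(\beta^n)^{(n-1)/n}.
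\]
Now let $\nu$ tend in $L^1(X)$ to the integrable volume form $(c/V)\,p_*\beta^n$. By H\"older's inequality, the right hand side tends to $c^{1/n}V^{(n-1)/n}$.
\end{proof}

\section{Small holes}

To apply Proposition \ref{upper} we need to flatten forms on a ball of controlled size. Say that a current has a \emph{well} on $(B_r,B_R)$ if, near $\overline B_R$, it equals $dd^c\psi$ for a continuous function $\psi$ with
\[
\max_{\overline B_r}\psi<\min_{\partial B_R}\psi.
\]
This property persists when a sufficiently small multiple of a smooth closed form is added.

\begin{lem}\label{flat}
If a K\"ahler class on a compact manifold contains a positive current with a well on $(B_r,B_R)$, then it contains a smooth semi-positive form vanishing near $\overline B_r$.
\end{lem}

\begin{proof}
Write the current as $\eta+dd^cw$ with $\eta$ K\"ahler. By \cite{D2,BK}, $w$ is the decreasing limit of smooth $\eta$-plurisubharmonic functions $w_k$. By Dini's theorem, the smooth local potentials $\psi_k=\psi+w_k-w$ converge uniformly to $\psi$ on $\overline B_R$. For large $k$ there is thus a constant $a$ with
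\[
\max_{\overline B_r}\psi_k<a<\min_{\partial B_R}\psi_k.
\]
On $B_R$, replace $\psi_k$ by a regularized maximum of $\psi_k$ and $a$. This changes nothing near $\partial B_R$ and makes the potential constant near $\overline B_r$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}(a)}
Let $T=\alpha+dd^cu$ be a K\"ahler current with analytic singularities that is smooth near $x$. After subtracting a pluriharmonic polynomial, a local potential of $T$ has a strict minimum at $x$. So there are $R>r_0>0$ such that $T$ is smooth near $\overline B_R$ and has a well on $(B_r,B_R)$ for all $r\leq r_0$. Fix such an $r$, and let $\omega$ be a K\"ahler form on $Y$.

Let $v$ be a potential with minimal singularities for $\alpha$. Demailly's regularization \cite{D2} gives functions $v_j\geq v$ with analytic singularities, and numbers $\varepsilon_j\downarrow0$, such that
\[
T_j=\alpha+\varepsilon_j\omega+dd^cv_j\geq0.
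\]
Since $u\leq v_j+C$, the poles of $v_j$ do not meet $\overline B_R$. Choose a resolution $p_j:Y_j\to Y$ of these poles, with $Y_j$ K\"ahler, which is an isomorphism over a neighborhood of $\overline B_R$. Then $p_j^*T_j=\beta_j+[E_j]$, where $E_j$ is effective and $\beta_j$ is smooth and semi-positive.

We need two known facts about the positive intersection products $\langle\alpha^q\rangle$. First, non-pluripolar products are monotone with respect to singularities \cite[Theorem 1.16]{BEGZ}. Hence the class of $(p_j)_*\beta_j^q$ lies between $\langle\alpha^q\rangle$ and $\langle(\alpha+\varepsilon_j\omega)^q\rangle$, for the order defined by positive currents. As these products are continuous on the big cone, it converges to $\langle\alpha^q\rangle$. Second, there is the orthogonality relation $\langle\alpha^{n-1}\rangle\cdot\alpha=\vol(\alpha)$. It was proved in \cite{BDPP} for line bundles on projective manifolds, and in \cite[Corollary 1.2]{T} in general. Together these facts give
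\begin{equation}\label{limits}
\int\beta_j^n\to\vol(\alpha),\qquad\int p_j^*\alpha\wedge\beta_j^{n-1}\to\vol(\alpha).
\end{equation}

The current $S_j=p_j^*(T+\varepsilon_j\omega)-[E_j]$ is cohomologous to $\beta_j$. It is positive, because $u\leq v_j+C$. Near $\overline B_R$ it equals $T+\varepsilon_j\omega$, so it has a well on $(B_r,B_R)$ when $j$ is large.

Let $\omega_j$ be a K\"ahler form on $Y_j$. For small $s>0$, the current $S_j+s\omega_j$ still has a well, and its class is K\"ahler. Lemma \ref{flat} gives a form in this class to which Proposition \ref{upper} applies, with $X=X_r$. Letting $s\to0$, we find
\[
M_{X_r}(\alpha)^{1/n}\Big(\int\beta_j^n\Big)^{(n-1)/n}\leq\int p_j^*\alpha\wedge\beta_j^{n-1}.
\]
By \eqref{limits}, this yields $M_{X_r}(\alpha)\leq\vol(\alpha)$. The reverse inequality is Proposition \ref{lower}. \qed

\subsection{Proof of Theorem \ref{sharp}(b)}
By Hu and Keel \cite[Proposition 1.11]{HK}, there are finitely many birational contractions $Y\dashrightarrow Y_i$ with two properties. The nef cone of each $Y_i$ is generated by finitely many semi-ample divisors $A_{il}$. Moreover, every effective class on $Y$ is, for some $i$, the pull-back of a nef class on $Y_i$ plus an effective divisor contracted to lower dimension on $Y_i$.

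Let $Y'$ be a smooth projective common resolution, with morphisms $p:Y'\to Y$ and $q_i:Y'\to Y_i$. For every big real N\'eron--Severi class $\alpha$ we then have, for some $i$,
\[
p^*\alpha=P+E,\qquad P=\sum_la_l\,q_i^*A_{il},\quad a_l\geq0,
\]
with $E$ effective and $q_i$-exceptional. In particular,
\begin{equation}\label{zariski}
p^*\alpha\cdot P^{n-1}=P^n=\vol(\alpha).
\end{equation}

Let $x$ be any point near which $p$ is an isomorphism. A multiple of $q_i^*A_{il}$ is the pull-back of the hyperplane class under a morphism to a projective space. By Lemma \ref{flat}, the hyperplane class contains a smooth semi-positive form vanishing near any prescribed point. Hence $q_i^*A_{il}$ contains a smooth semi-positive form $\beta_{il}$ vanishing near $p^{-1}(x)$. There are only finitely many of these forms, so all of them vanish on $p^{-1}(B_{r_0})$ for some $r_0>0$.

Let $r<r_0$. Proposition \ref{upper} with $\beta=\sum_la_l\beta_{il}$, combined with \eqref{zariski} and Proposition \ref{lower}, gives $M_{X_r}(\alpha)=\vol(\alpha)$ for every big class $\alpha$.

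If $\alpha$ is not big, take an ample class $H$ and let $s_0\geq0$ be the infimum of those $s$ for which $\alpha+sH$ is big. Corollary \ref{properties}(c) gives
\[
M_{X_r}(\alpha)\leq M_{X_r}(\alpha+sH)=\vol(\alpha+sH)\qquad(s>s_0).
\]
The right hand side tends to zero as $s\downarrow s_0$, so $M_{X_r}(\alpha)=0=\vol(\alpha)$. \qed

\section{Examples where no metric is sharp}

A smooth closed semi-positive form of constant rank $n-1$ has volume zero. Its kernel defines a smooth foliation by complex curves, the \emph{null foliation}. We show that a hole which meets all the leaves makes the class positive. This is an elementary instance of the familiar duality between positivity along a foliation and currents directed by it; compare \cite{Su}.

\begin{prop}\label{leaves}
Let $\alpha$ be a smooth closed semi-positive form of constant rank $n-1$ on $Y$. Suppose that every leaf of its null foliation meets the open set $Y\setminus X$. Then there is $f\in C^\infty(Y)$ with $\alpha+dd^cf>0$ on $X$. Moreover,
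\[
M_X(\alpha)>0=\vol(\alpha).
\]
\end{prop}

\begin{proof}
Fix $x\in X$, and join it by a simple arc in its leaf to a point $y\notin X$. The arc lies in the interior of a closed disc embedded in the leaf. A disc has no holonomy, so it has a neighborhood of the form $D\times N$ in which the leaves are the sets $D\times\{\tau\}$. Here $D=\{|z|\leq1\}$ is a smooth parametrization of the disc, $N$ is a transversal ball, and $y=(0,0)$. After shrinking $N$, we can choose $\delta>0$ so that $\{|z|\leq\delta\}\times N$ does not meet $X$.

Put $w=1-|z|^2$. If $\Delta$ is the Laplacian along the leaves for the metric induced from $Y$, then
\[
\Delta e^{-K/w}=e^{-K/w}\Big[\Big(\frac{K^2}{w^4}-\frac{2K}{w^3}\Big)|\nabla w|^2+\frac{K}{w^2}\Delta w\Big].
\]
The gradient of $w$ along the leaves is bounded away from zero for $|z|\geq\delta$. So for large $K$ this expression is positive on $\{\delta\leq|z|<1\}\times N$.

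Let $\zeta\geq0$ be smooth, with compact support in $N$ and $\zeta(0)=1$. The function $f_x=\zeta(\tau)e^{-K/w}$, extended by zero, is smooth on $Y$. It satisfies $\Delta f_x\geq0$ on $X$ and $\Delta f_x(x)>0$. By compactness, a finite sum $f_0$ of such functions has $\Delta f_0>0$ on $X$.

This means that $dd^cf_0$ is positive on $\ker\alpha$ at every point of $X$. Since $\alpha\geq0$, it follows that $\alpha+\varepsilon\,dd^cf_0>0$ on $X$ for small $\varepsilon>0$. We take $f=\varepsilon f_0$.

Choose a K\"ahler form $\eta$ on $Y$ so small that $\alpha+dd^cf\geq\eta$ on $X$. Then $\PSH(X,\alpha-\eta)$ is non-empty. Corollary \ref{properties}(c) and Proposition \ref{lower} give
\[
M_X(\alpha)\geq M_X(\eta)\geq\int_Y\eta^n>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{gap}}
Let $C$ be a compact Riemann surface of genus at least two, with universal cover $\widetilde C$. Its fundamental group maps onto a free group of rank two, and $SU(n)$ contains a dense subgroup with two generators. So there is a representation $\pi_1(C)\to SU(n)$ with dense image. Put
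\[
Y=(\widetilde C\times\mathbb P^{n-1})/\pi_1(C).
\]
This is the projectivization of a vector bundle over $C$, and hence a projective manifold.

The bundle $\mathcal O(1)$ with its Fubini--Study metric descends to a hermitian line bundle $L$ on $Y$. Its Chern form $\alpha$ is semi-positive of constant rank $n-1$, and the null leaves are the images of the sets $\widetilde C\times\{\xi\}$. Every orbit of $\pi_1(C)$ in $\mathbb P^{n-1}$ is dense, so every leaf is dense in $Y$. Proposition \ref{leaves} shows that $M_X(L)>0$ whenever $X$ is the complement of a coordinate ball.

By Hartogs' theorem, a section of $L^k$ over $X$ extends to $Y$. It is then an equivariant holomorphic map from $\widetilde C$ to the space of homogeneous polynomials of degree $k$ on $\mathbb C^n$. The square of its norm descends to a subharmonic function on $C$, and so is constant. A holomorphic map of constant norm is constant, and its value is a polynomial invariant under $SU(n)$. For $k\geq1$ such a polynomial is zero. Thus $H^0(X,L^k)=0$.

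Finally, $L$ is nef with $c_1(L)^n=0$. Hence $L_m=L^m\otimes A$ is ample, and
\[
\Vol(X,L_m)=\big(mc_1(L)+c_1(A)\big)^n=O(m^{n-1}).
\]
On the other hand, Corollary \ref{properties} gives $M_X(L_m)\geq m^nM_X(L)$. The ratio therefore tends to infinity. \qed

\begin{rem}
The same phenomenon occurs on $Y=E^n$, where $E$ is an elliptic curve, with a line bundle that now depends on the ball. For large $N$, every translate of the curve $E_N=\{(z,Nz,\dots,N^{n-1}z)\}$ meets a given ball. Proposition \ref{leaves} then applies to the pull-back of an ample line bundle on $Y/E_N$.
\end{rem}

\begin{rem}
Berman also proved that $I(\theta)$ is the asymptotic number of low energy sections, for suitable auxiliary metrics on $X$ \cite[Part 2]{B}. In the example of Theorem \ref{gap} there are therefore of the order of $k^n$ such sections for every metric on $L$, although no non-zero section is holomorphic. By Demailly's converse theorem, on a projective manifold without boundary the normalized excess of low energy sections over holomorphic ones can be made arbitrarily small by a change of metric. Here it cannot.
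\end{rem}

\end{document}
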